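\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
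\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Hyes}{\mathsf{H0}}
\newcommand{\Hno}{\mathsf{H1}}

\title{Testing Matrix Rank, Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balcan, Li, Woodruff and Zhang (SODA '19) that
$\widetilde\Theta(d^2/\epsilon)$ \emph{non-adaptive} queries are necessary and sufficient to tell a
matrix of rank at most $d$ from one that is $\epsilon$-far from every such matrix. The tester runs
Gaussian elimination on a staircase of sampled entries. Its analysis rests on the fact that
elimination is unaffected by deleting rows and columns that hold no pivot. The lower bound comes from
a linear interpolation argument, which treats all fields at once and allows two-sided error. Both
proofs are self-contained.

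The simpler arguments also give sharper bounds. Over any field, the tester makes
$\cO((d^2/\epsilon)\log(1/\epsilon))$ queries and errs with probability at most $100^{-d}$. For small
$\epsilon$ and $n\times n$ matrices with $n\ge d/\epsilon$, we show that this number of queries is
optimal up to a constant factor.
\end{abstract}

\section{Introduction}

Rank is the most basic measure of the dimension of a data set, and methods such as matrix completion
and robust PCA presuppose that it is small. Property testing asks how few entries must be read to
check this. Given query access to $\A\in\F^{n\times n}$, a tester should accept if $\rank(\A)\le d$,
and should reject if at least $\epsilon n^2$ entries must be changed to bring the rank down to $d$.
It is \emph{non-adaptive} if it picks all of its queries before seeing any answer.

Balcan, Li, Woodruff and Zhang~\cite{BLWZ} determined the non-adaptive query complexity up to
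logarithmic factors. Their upper bound follows a partly observed full-rank submatrix as it is enlarged
and moved around the sample, through a case analysis that keeps it in a triangular form. Their lower
bound has one proof for finite fields, by a counting argument on the query graph, and another for
$\R$, which imports a theorem on Gaussian matrices from~\cite{LNW}. We know of no other proof of their
result. The purpose of this paper is to derive both bounds from a few elementary facts.

\subsection{Problem Setup, Related Work, and Our Results}

\noindent\textbf{Rank Testing.}
The problem is due to Krauthgamer and Sasson~\cite{KS}, who solved it with $\cO(d^2/\epsilon^2)$
non-adaptive queries by reading a random submatrix. Li, Wang and Woodruff~\cite{LWW} gave an adaptive
tester with $\cO(d^2/\epsilon)$ queries. For constant $d$ they proved a non-adaptive lower bound of
$\Omega((1/\epsilon)\log(1/\epsilon))$, and for $d=1$ they proposed sampling blocks of many shapes.
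Balcan et al.~\cite{BLWZ} analyzed this kind of pattern for all $d$ and proved a nearly matching lower
bound. We reprove their main theorem in the following form.

\medskip
\noindent\textbf{Theorems \ref{thm:upper} and \ref{thm:lower}} (Informal)\textbf{.}
\emph{Over every field, rank can be tested with one-sided error using
$\cO((d^2/\epsilon)\log(1/\epsilon))$ non-adaptive queries and $\mathsf{poly}(d/\epsilon)$ field
operations. Over every field, a non-adaptive tester needs $\Omega(d^2/\epsilon)$ queries when
$d\le\sqrt\epsilon\,n$ and $\epsilon$ is small, even if two-sided error is allowed.}

\medskip
One further calculation, which the theorems above do not use, closes the remaining gap.

\medskip
\noindent\textbf{Theorem \ref{thm:log}} (Informal)\textbf{.}
\emph{When $d\le\epsilon n$, the lower bound improves to $\Omega((d^2/\epsilon)\log(1/\epsilon))$.}

\medskip
Table~\ref{tab:results} compares the bounds. The paper~\cite{BLWZ} also studies a sensing model and
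numerical quantities such as the stable rank, which we do not consider.

\begin{table}[h]
\centering
\caption{Non-adaptive rank testing by entry queries.}
\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c}
\hline
 & Balcan et al.~\cite{BLWZ} & This paper\\
\hline\hline
Upper bound
 & $\cO\big(\frac{d^2}{\epsilon}\log^4\frac1\epsilon\cdot\log^2(d\log\frac1\epsilon)\big)$ (all fields)
 & $\cO\big(\frac{d^2}{\epsilon}\log\frac1\epsilon\big)$ (all fields)\\
\hline
Lower bound, $d\le\sqrt\epsilon\,n$
 & $\Omega\big(\frac{d^2}{\epsilon}\big)$ (finite fields and $\R$)
 & $\Omega\big(\frac{d^2}{\epsilon}\big)$ (all fields)\\
\hline
Lower bound, $d\le\epsilon n$
 & as above
 & $\Omega\big(\frac{d^2}{\epsilon}\log\frac1\epsilon\big)$ (all fields)\\
\hline
\end{tabular}
\end{table}

\subsection{Our Techniques}

\noindent\textbf{Elimination + Stable Compression.}
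Like the tester of~\cite{BLWZ}, ours reads a staircase under a hyperbola, inside a random submatrix.
We scan it row by row and pivot at each non-zero value. If there are at most $d$ pivots, we have
subtracted from $\A$ a matrix of rank at most $d$. When $\A$ is far from rank $d$, the residual
therefore has at least $\epsilon n^2$ non-zero entries, and yet it vanishes on the whole sample.

This would be unlikely if the residual were independent of the sample, and it nearly is. We color the
sampled rows and columns with $4d$ colors, so that each color spans a small staircase of its own. The
pivots use at most $2d$ colors, and the other colors can be deleted without changing the residual. A
union bound over the deleted colors ends the proof. This replaces the augment patterns, the rebasing
argument and the canonical structure of~\cite{BLWZ}. It also makes their separate completion algorithm
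unnecessary.

The deletion argument is the one that Bousquet, Hanneke, Moran and Zhivotovskiy~\cite{BHMZ} used for
\emph{stable} sample compression schemes, a refinement of the schemes of Littlestone and
Warmuth~\cite{LW}. Our contribution is to observe that elimination on a staircase is such a scheme,
and to arrange the colors so that the argument applies to entries that share rows and columns.

\medskip
\noindent\textbf{Interpolation + Masking.}
As in~\cite{BLWZ}, the hard instances are supported on a random block. We choose a random \emph{linear
space} of matrices of rank at most $d$ whose members can take arbitrary values on a given set of about
$d^2$ positions. A suitable random member $\Z$ of this space then hides a rigid matrix $\W$: the tester
cannot tell $\Z$ from $\Z+\W$. Because the space is linear, this step is a shift of one coefficient,
and it does not depend on the field. It replaces both the pivot-node assignment of~\cite{BLWZ} and the
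appeal to~\cite{LNW}. Masking by a random member of a linear space is familiar from the work of
Ben-Sasson, Harsha and Raskhodnikova~\cite{BHR}, and the existence of $\W$ goes back to
Valiant~\cite{Valiant}. For the extra logarithm we randomize the shape of the block, as
Bshouty~\cite{Bshouty} does for the binary rank. Appendix~\ref{app:related} gives further sources.

\section{Preliminaries}

Matrices are written in bold, $[n]=\{1,\dots,n\}$, and $\1$ is the all-ones vector. Row $r$ and column
$c$ of $\A$ are $\A_{r,:}$ and $\A_{:,c}$, and $\A|_\cS$ is the restriction of $\A$ to a set $\cS$ of
positions. An $n\times n$ matrix is \emph{$\epsilon$-far from rank $d$} if it differs in at least
$\epsilon n^2$ entries from every matrix of rank at most $d$. Total variation distance is denoted by
$d_{TV}$, and $\log$ has base $2$. Throughout, $\F$ is an arbitrary field, $d\ge1$ is an integer and
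$0<\epsilon<1$. All implied constants are absolute.

\section{Non-Adaptive Rank Testing}

\begin{problem}[Rank Testing]\label{prob:rank}
We have query access to the entries of $\A\in\F^{n\times n}$, and one of the following holds:
\begin{itemize}
\item[$\Hyes$.] $\rank(\A)\le d$;
\item[$\Hno$.] $\A$ is $\epsilon$-far from rank $d$.
\end{itemize}
A tester must always answer correctly under $\Hyes$, and must answer correctly with probability at
least $0.99$ under $\Hno$.
\end{problem}

\subsection{Positive Results}

Set $k=4d$ and $T=\lceil 36/\epsilon\rceil$, and let
\[
\cQ=\big\{(i,j)\in[kT]\times[kT] : \lceil i/k\rceil\cdot\lceil j/k\rceil\le T\big\}.
\]
We call the elements of $\cQ$ \emph{cells}. The set $\cQ$ is a \emph{staircase}: decreasing either
index of a cell gives another cell. Its size is
\begin{equation}\label{eq:size}
|\cQ|=k^2\sum_{x=1}^T\lfloor T/x\rfloor\le 16d^2\,T(1+\ln T).
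\end{equation}

\begin{algorithm}[ht]
\caption{Rank testing by elimination on a staircase}
\label{alg:test}
\begin{algorithmic}[1]
\State Draw $r_1,\dots,r_{kT},c_1,\dots,c_{kT}$ independently and uniformly from $[n]$.
\State Query $\A_{r_i,c_j}$ for every $(i,j)\in\cQ$, and set $\E\gets\A$.
\For{$(i,j)\in\cQ$ in lexicographic order}
  \If{$\E_{r_i,c_j}\ne0$}
    \State Declare $(i,j)$ a \emph{pivot}, and set $\E\gets\E-\E_{:,c_j}\E_{r_i,:}\,/\,\E_{r_i,c_j}$.
  \EndIf
\EndFor
\State Output $\Hyes$ if there are at most $d$ pivots, and $\Hno$ otherwise.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:test} is stated in terms of the whole $n\times n$ residual $\E$, which is convenient
for the analysis. The first lemma shows that it only needs to store the values
$e(i,j):=\E_{r_i,c_j}$ of the cells.

\begin{lemma}[Elimination]\label{lem:elim}
For every choice of the $r_i$ and $c_j$:
\begin{enumerate}
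\item[(a)] The pivots can be found from the queried entries, with $\cO(|\cQ|)$ field operations per
pivot.
\item[(b)] At the end, $e(i,j)=0$ for all $(i,j)\in\cQ$.
\item[(c)] If there are $t$ pivots, then at the end $\rank(\A-\E)\le t\le\rank(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction that all cells scanned so far have value $0$. A pivot at $(i,j)$ subtracts
\[
e(i',j)\,e(i,j')\,/\,e(i,j)
\]
from $e(i',j')$. If $i'<i$, then $(i',j)$ is an earlier cell, and if $j'<j$, then $(i,j')$ is an
earlier cell. In both cases the subtracted term is $0$. So a cell $(i',j')$ can change only if
$i'\ge i$ and $j'\ge j$. In particular the earlier cells stay $0$, while $e(i,j)$ becomes $0$. This
proves (b). For a cell with $i'\ge i$ and $j'\ge j$, both $(i',j)$ and $(i,j')$ are cells, so the update
uses only values of cells. This proves (a).

Each pivot subtracts a matrix of rank one, so $\rank(\A-\E)\le t$. It also strictly enlarges the
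kernel of $\E$: the new rows are combinations of the old rows, and the non-zero column $c_j$ becomes
zero. Hence $t\le\rank(\A)$.
\end{proof}

Next we check that a small staircase is likely to hit any \emph{fixed} dense set of entries.

\begin{lemma}[Hitting]\label{lem:hit}
Fix $\B\in\F^{n\times n}$ with at least $\epsilon n^2$ non-zero entries. Let
$u_1,\dots,u_T,v_1,\dots,v_T$ be independent and uniform in $[n]$. Then
\[
\Pr\big[\B_{u_x,v_y}=0\text{ for all $x,y\in[T]$ with }xy\le T\big]\le 1/40 .
\]
\end{lemma}

\begin{proof}
Let $p(u)$ be the fraction of non-zero entries in row $u$. Call $x\in[T]$ \emph{good} if
$p(u_x)\ge 6x/T$. These $T$ events are independent, and for a uniform $u\in[n]$ their probabilities
sum to
\[
\sum_{x=1}^T\Pr\big[x\le Tp(u)/6\big]=\bbE\big\lfloor Tp(u)/6\big\rfloor\ge T\epsilon/6-1\ge5 .
\]
So with probability at least $1-e^{-5}$ some $x$ is good. Condition on the rows, take a good $x$, and
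put $p=p(u_x)$. The columns $v_1,\dots,v_{\lfloor T/x\rfloor}$ all miss the non-zero entries of row
$u_x$ with probability $(1-p)^{\lfloor T/x\rfloor}\le e^{1-pT/x}\le e^{-5}$. Finally,
$2e^{-5}<1/40$.
\end{proof}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:test} makes $q=\cO((d^2/\epsilon)\log(2/\epsilon))$ non-adaptive queries and can be
run with $\cO(dq)$ field operations. It is always correct under $\Hyes$, and under $\Hno$ it errs with
probability at most $100^{-d}$.
\end{theorem}

\begin{proof}
The number of queries is bounded by~\eqref{eq:size}. The running time follows from
Lemma~\ref{lem:elim}(a), since we may stop at pivot number $d+1$. Correctness under $\Hyes$ follows
from Lemma~\ref{lem:elim}(c). Now assume $\Hno$.

Give the index $i=k(x-1)+a$, where $x\in[T]$ and $a\in[k]$, the \emph{color} $a$. Let $\cQ_a$ be the
set of cells whose two indices both have color $a$. It is a copy of $\{(x,y):xy\le T\}$. For a set $J$
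of $2d$ colors, let $\E^J$ be the final residual of the scan that skips every cell having an index
with color in $J$. Consider the event
\[
\mathcal B_J:\quad \E^J\text{ has at least $\epsilon n^2$ non-zero entries, and }
\E^J_{r_i,c_j}=0\text{ for all }(i,j)\in\textstyle\bigcup_{a\in J}\cQ_a .
\]
The matrix $\E^J$ is determined by the samples $r_i,c_j$ whose indices have colors outside $J$.
Conditioned on these samples, the $2d$ colors in $J$ give independent runs of the experiment in
Lemma~\ref{lem:hit}, with $\B=\E^J$. Hence $\Pr[\mathcal B_J]\le40^{-2d}$.

Suppose that the algorithm errs, so that there are at most $d$ pivots. By Lemma~\ref{lem:elim}(c) and
$\Hno$, the final residual $\E$ has at least $\epsilon n^2$ non-zero entries. By
Lemma~\ref{lem:elim}(b), every cell has value $0$. The indices of the pivots use at most $2d$ of the
$4d$ colors, so we can choose a set $J$ of $2d$ unused colors. The true scan does nothing at the cells
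that are skipped for this $J$. Therefore $\E^J=\E$, and $\mathcal B_J$ occurs. By the union bound, the
error probability is at most
\[
\binom{4d}{2d}40^{-2d}\le 16^d\cdot1600^{-d}=100^{-d}.\qedhere
\]
\end{proof}

\begin{remark}
Running the test $\lceil\log(1/\delta)/d\rceil$ times, and answering $\Hno$ if any run does, lowers
the error to $\delta$. In particular, $\cO(\log\log(4/\epsilon))$ runs give the error bound
$1/\mathsf{poly}(d\log(1/\epsilon))$ stated in~\cite{BLWZ}, still with fewer logarithmic factors in
the number of queries.
\end{remark}

\subsection{Lower Bounds over Arbitrary Fields}

Our lower bounds hold for \emph{two-sided} testers, which need only be correct with probability $2/3$
under each hypothesis. By majority voting, this covers every constant success probability above
$1/2$. Put $\kappa=d/16$, which need not be an integer.

\begin{definition}[Thin Set]
Let $\cS$ be a set of matrix positions. A row is \emph{busy} if it contains at least two positions of
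$\cS$. A busy row is \emph{heavy} if it contains more than $\kappa$ of them. We call $\cS$ \emph{thin}
if at most $\kappa^2$ rows are busy and at most $\kappa$ rows are heavy.
\end{definition}

Every set of at most $\kappa^2$ positions is thin.

\begin{lemma}[Interpolation]\label{lem:interp}
For all $a,b$ there is a random linear space $\cL\subseteq\F^{a\times b}$, all of whose members have
rank at most $d$, with the following property. For each thin set $\cS\subseteq[a]\times[b]$, with
probability at least $9/10$, every assignment of values to $\cS$ extends to a member of $\cL$.
\end{lemma}

\begin{proof}
Let $h=\lfloor(d-1)/2\rfloor$. Draw $\U\in\{0,1\}^{a\times h}$ and $\V\in\{0,1\}^{b\times h}$
uniformly, regard them as matrices over $\F$, and set
\[
\cL=\big\{\U\Y^\top+\X\V^\top+\x\1^\top :
\Y\in\F^{b\times h},\ \X\in\F^{a\times h},\ \x\in\F^a\big\}.
\]
Its members have rank at most $2h+1\le d$. If $\kappa<1$, then no row is busy, and the term
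$\x\1^\top$ alone takes any values on $\cS$. So assume $\kappa\ge1$, and note that $h\ge8\kappa-1$.

Consider the following families of vectors. One consists of the rows of $\U$ indexed by the heavy
rows. In addition, each busy row $i$ that is not heavy gives the family
$\{\V_{j,:}:(i,j)\in\cS\}$. There are at most $\kappa^2+1$ families, each of at most $\kappa$ vectors.
A subspace of $\F^h$ of dimension $\ell$ contains at most $2^\ell$ zero-one vectors, because its
members are determined by some $\ell$ coordinates. So a family of $m\le\kappa$ vectors is linearly
dependent with probability at most $\sum_{\ell<m}2^{\ell-h}<2^{\kappa-h}$. Except with probability
$(\kappa^2+1)2^{1-7\kappa}\le1/32$, all the families are linearly independent.

In that case, start from $\X=\mathbf 0$ and $\x=\mathbf 0$, and choose $\Y$ so that $\U\Y^\top$ has the
required values in the heavy rows. Then correct each remaining row $i$ that meets $\cS$, using
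$\X_{i,:}$ if it is busy and $\x_i$ if it is not. These parameters affect no other row.
\end{proof}

\begin{lemma}[Masking]\label{lem:mask}
Let $\cL\subseteq\F^{a\times b}$ be a linear space and let $\W\in\F^{a\times b}$. There is a finitely
supported random matrix $\Z\in\cL$ such that $d_{TV}\big(\Z|_\cS,(\Z+\W)|_\cS\big)\le1/10$ for every
set $\cS$ on which $\W$ agrees with some member of $\cL$.
\end{lemma}

\begin{proof}
For each of the finitely many such sets $\cS$, fix $\Z_\cS\in\cL$ that agrees with $\W$ on $\cS$. Let
$\Z=\sum_\cS\xi_\cS\Z_\cS$, where the integers $\xi_\cS$ are independent and uniform in $[10]$. Then
$(\Z+\W)|_\cS=(\Z+\Z_\cS)|_\cS$. Passing from $\Z$ to $\Z+\Z_\cS$ amounts to replacing $\xi_\cS$ by
$\xi_\cS+1$, and $d_{TV}(\xi_\cS,\xi_\cS+1)=1/10$.
\end{proof}

We include the standard parameter count that shows that rigid matrices exist.

\begin{lemma}[Matrix Rigidity, after~\cite{Valiant}]\label{lem:rigid}
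If $a,b\ge16d$, then some $\W\in\F^{a\times b}$ differs in more than $ab/16$ entries from every matrix
of rank at most $2d$.
\end{lemma}

\begin{proof}
Let $N=ab$ and $t=\lfloor N/16\rfloor$. A matrix without this property is a product of an $a\times2d$
and a $2d\times b$ matrix, plus a matrix supported on $t$ positions. Such matrices are covered by the
images of $\binom Nt\le(16e)^{N/16}<2^{6N/16}$ polynomial maps, each in $2d(a+b)+t\le5N/16$ variables.
If $\F$ is finite, the images contain at most $|\F|^{11N/16}<|\F|^N$ points in total. Suppose that $\F$
is infinite. Any $N$ polynomials in fewer than $N$ variables are algebraically dependent, so each image
lies in the zero set of a non-zero polynomial. The product of these polynomials does not vanish on all
of $\F^N$.
\end{proof}

The three lemmas reduce the lower bound to the choice of a random block.

\begin{lemma}[Planting]\label{lem:plant}
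Let $\cR\times\cC\subseteq[n]\times[n]$ be a random block that always satisfies $|\cR|,|\cC|\ge16d$ and
$|\cR||\cC|\ge16\epsilon n^2$. Suppose that for every set $\cS$ of at most $q$ positions,
$\cS\cap(\cR\times\cC)$ is thin with probability at least $9/10$. Then every non-adaptive two-sided
tester makes more than $q$ queries.
\end{lemma}

\begin{proof}
Draw the block. On it, take $\W$ from Lemma~\ref{lem:rigid}, draw $\cL$ from Lemma~\ref{lem:interp},
and then draw $\Z$ from Lemma~\ref{lem:mask}. Extend $\Z$ and $\W$ by zeros to $n\times n$ matrices.
Then $\Z$ satisfies $\Hyes$. Also $\Z+\W$ satisfies $\Hno$: if $\rank(\B)\le d$, then
$\rank(\B-\Z)\le2d$, so $\B-\Z$ differs from $\W$ in at least $|\cR||\cC|/16\ge\epsilon n^2$ entries.

Take a tester with at most $q$ queries and fix its coins, so that it reads a fixed set $\cS$. Except
with probability $2/10$ over the block and $\cL$, the matrix $\W$ agrees with a member of $\cL$ on
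$\cS\cap(\cR\times\cC)$. Given such a block and space, $\Z|_\cS$ and $(\Z+\W)|_\cS$ are within total
variation distance $1/10$. So the probabilities of answering $\Hyes$ on $\Z$ and on $\Z+\W$ differ by
at most $3/10$. This remains true after averaging over the coins, whereas a correct tester has a
difference of at least $1/3$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\epsilon\le1/256$ and $d\le\sqrt\epsilon\,n$. Over any field, every non-adaptive two-sided tester
makes $\Omega(d^2/\epsilon)$ queries.
\end{theorem}

\begin{proof}
Let $m=\lceil16\sqrt\epsilon\,n\rceil$, so that $16d\le m\le n$ and
$16\epsilon n^2\le m^2\le289\epsilon n^2$. Choose a uniformly random $m\times m$ block. If
$|\cS|\le\kappa^2/(2890\epsilon)$, then the expected number of positions of $\cS$ in the block is at
most $\kappa^2/10$. By Markov's inequality, with probability at least $9/10$ there are at most
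$\kappa^2$ of them, and then they form a thin set. Apply Lemma~\ref{lem:plant}.
\end{proof}

\begin{remark}[Large $\epsilon$]
Some restriction on $\epsilon$ is needed, and is implicit in~\cite{BLWZ}. Any matrix can be brought to
rank at most $d$ by $(n-d)^2$ changes, so no matrix satisfies $\Hno$ when, say, $\epsilon=1/3$,
$d=\lfloor\sqrt\epsilon\,n\rfloor$ and $n$ is large. For $\epsilon>1/256$ the bound in question is
$\Omega(d^2)$, and it holds for Problem~\ref{prob:rank} whenever some matrix satisfies $\Hno$. Indeed,
by Lemma~\ref{lem:interp} any $\kappa^2$ entries are consistent with $\Hyes$, so a tester that never
errs under $\Hyes$ cannot reject after reading them. For two-sided testers the bound holds whenever
some $\W$ is $\epsilon$-far from rank $2d$: use this $\W$ in the proof of Lemma~\ref{lem:plant}, with
$\cR=\cC=[n]$.
\end{remark}

Theorems~\ref{thm:upper} and~\ref{thm:lower} complete the proof of the main theorem of~\cite{BLWZ}.

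\subsection{A Tight Lower Bound}

We finish by showing that the logarithm in Theorem~\ref{thm:upper} is necessary. The only change is
that the shape of the block is random. The sum over shapes below is the one used by
Bshouty~\cite{Bshouty}, with a different threshold.

\begin{theorem}\label{thm:log}
Let $\epsilon\le1/256$ and $d\le\epsilon n$. Over any field, every non-adaptive two-sided tester makes
$\Omega((d^2/\epsilon)\log(1/\epsilon))$ queries.
\end{theorem}

\begin{proof}
Let $L=1+\lfloor\log\frac1{16\epsilon}\rfloor\ge\frac12\log\frac1\epsilon$. Draw $s$ uniformly from
$\{0,\dots,L-1\}$. Then draw $\cR,\cC\subseteq[n]$ independently and uniformly, of sizes
$\lceil 2^{-s}n\rceil$ and $\lceil16\epsilon2^sn\rceil$. Both sizes lie between $16d$ and $n$, and
their product is at least $16\epsilon n^2$. With $p_s=32\epsilon2^s$ we have $|\cC|/n\le p_s$ and
$|\cR|/n\le64\epsilon/p_s$.

Fix a set $\cS$, a real number $t>0$, and a row that contains $D\ge1$ positions of $\cS$. Let $M$ be
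the number of these positions whose columns lie in $\cC$, and put $z_s=Dp_s/t$. Given $s$, we have
$\bbE[M(M-1)]\le(Dp_s)^2$. If $M\ge\max\{2,t\}$, then $M(M-1)\ge t^2/2$. By Markov's inequality this
event has probability at most $2\min\{1,z_s^2\}$. Thus the probability that the row lies in $\cR$ and
has $M\ge\max\{2,t\}$ is at most
\[
\frac1L\sum_s\frac{64\epsilon}{p_s}\cdot2\min\{1,z_s^2\}
=\frac{128\,\epsilon D}{tL}\sum_s\min\{z_s^{-1},z_s\}
\le\frac{512\,\epsilon D}{tL},
\]
where the last step uses $z_{s+1}=2z_s$.

Suppose that $|\cS|\le\kappa^2L/(10240\epsilon)$, and sum over the rows. Taking $t=1$ shows that
$\cS\cap(\cR\times\cC)$ has at most $\kappa^2/20$ busy rows in expectation. Taking $t=\kappa$ shows that
it has at most $\kappa/20$ heavy rows in expectation. By Markov's inequality it is thin with
probability at least $9/10$, and Lemma~\ref{lem:plant} applies.
\end{proof}

\appendix
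\section{Other Related Works}\label{app:related}

\noindent\textbf{Elimination and Completion.}
The linear algebra in Lemma~\ref{lem:elim} is classical. The pivots of a lexicographic scan are those
recorded by the rank profile matrix of Dumas, Pernet and Sultan~\cite{DPS}, and completions of minimum
rank for staircase patterns were studied by Woerdeman~\cite{Woerdeman}. By Lemma~\ref{lem:elim}, the
number of pivots equals the least rank of a matrix that agrees with the queried entries. So our
decision rule is the same as that of~\cite{BLWZ}, applied to a smaller staircase. The space $\cL$ in
Lemma~\ref{lem:interp} is essentially the image of the derivative of $(\U,\V)\mapsto\U\V^\top$, a map
that also underlies the argument of~\cite{LNW}.

\medskip
\noindent\textbf{Sampling at Many Scales.}
Lemma~\ref{lem:hit} is a form of Levin's work investment strategy (see~\cite{Goldreich}), as are the
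augment patterns of~\cite{LWW,BLWZ}. Adding up the contributions of all scales, instead of selecting
the best one, saves a logarithm. This saving appears in the work of Berman, Raskhodnikova and
Yaroslavtsev~\cite{BRY}.

\medskip
\noindent\textbf{Compression in Property Testing.}
Chen, Ferreira Pinto Jr., Harms, Patel and Servedio~\cite{CFHPS} use stable compression to obtain
testers from independent labeled samples. For the binary rank, Parnas~\cite{Parnas} gives an adaptive
tester with polynomially many queries, and Bshouty~\cite{Bshouty} gives a non-adaptive one. The latter
reads a square submatrix, and its analysis is a union bound over short descriptions of the sample,
without stability. The same paper proves an $\Omega(d^{3/2}\log(1/\epsilon)/\epsilon)$ lower bound for
one-sided non-adaptive testers of the binary rank, by planting a block of random shape and treating
heavily queried columns separately.

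\end{document}
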